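\documentclass[11pt]{article}
\usepackage[a4paper]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathcal{N}}

\title{Friction Causing Fractal Basin Boundaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A particle in a smooth one-dimensional double well is subjected to friction which periodically reduces its momentum by a fixed factor. We prove that the boundary between the basins of the two wells has box-counting dimension at least $3/2$ whenever some orbit above the barrier is in resonance with the damping. This holds for any strength of friction, although the frictionless system is integrable and no energy is ever supplied. For analytic potentials we determine the dimension exactly up to the second resonance, and we construct a smooth potential for which it equals two. Above the $k$-th resonance of the quartic double well, the initial conditions whose fate is undecided at accuracy $\eps$ cover an area of order at least $\eps^{1/2}(\ln 1/\eps)^{k-1}$. For strong damping this order is exact.
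\end{abstract}

\section{Introduction}

When a system has several final states, the value of a more accurate measurement depends on the geometry of their basins of attraction. In a two-dimensional phase space, the initial conditions whose fate is undecided at accuracy $\eps$ typically cover an area of order $\eps^{\alpha}$, where $2-\alpha$ is the box-counting dimension of the basin boundary \cite{gmoy}. A smooth boundary has \emph{uncertainty exponent} $\alpha=1$. Smaller exponents are usually traced back to a chaotic invariant set.

Friction without a supply of energy tends to destroy such sets. For a damped magnetic pendulum, Motter et al.\ \cite{motter} found that the exponent returns to one on small scales. Chen, Nishikawa and Motter \cite{chen} later showed that damped systems with two degrees of freedom can retain a Cantor-like boundary on all scales. The dimensions of these ``slim fractals'' were estimated numerically and decrease under magnification.

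Oldham and Weigert \cite{ow} asked whether friction can \emph{create} unpredictability in an integrable system. For a box divided by a thin barrier, they showed that inelastic walls or periodic dissipative kicks produce basins made of bands, which become narrow as the friction becomes weak. At fixed friction the boundaries are not fractal, and the authors expected this picture to be general. The limit of weak friction has a well-developed theory of capture probabilities, both for nearly elastic collisions \cite{fh} and for smooth wells (see \cite{no} and its references). That theory does not concern the limit $\eps\to0$ at fixed friction.

The aim of this paper is to show that the periodic kicks of \cite{ow} do create fractal boundaries, at any fixed strength, once the box is replaced by a smooth well. We identify the energy at which the exponent drops from $1$ to at most $1/2$, and we obtain matching upper and lower bounds above it. To our knowledge, a fractional uncertainty exponent has not been derived before for an integrable system with friction of this kind.

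Two local ingredients are known. Graef and Karsai \cite{gk} showed that impulsively damped nonlinear oscillators have undamped periodic solutions which attract other solutions. Elezovi\'c, \v Zupanovi\'c and \v Zubrini\'c \cite{ezz} computed the box-counting dimension of a single orbit near a neutral fixed point of a one-dimensional map. Neutral orbits on an already fractal boundary have also been studied, at isolated bifurcation values of a parameter \cite{bno}. Our main new step is global: a winding-number argument forces the basins of both wells to accumulate on the undamped orbits, with no tuning of parameters.

Sec.~\ref{sec:general} introduces the model, explains the mechanism qualitatively and lists the possible final states. In Sec.~\ref{sec:main} we derive the scaling laws, stated as Theorems~\ref{t1}--\ref{t4}. Sec.~\ref{sec:summary} discusses the results and their limits.

\section{Final-state sensitivity in a smooth double well}\label{sec:general}

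Consider a particle of unit mass with Hamiltonian
\begin{equation}
H(z)=\frac{p^2}{2}+W(q),\qquad z=(q,p)\in\mathbb R^2 .
\end{equation}
By a \emph{smooth double well} we mean a $C^\infty$ potential which tends to $+\infty$ as $|q|\to\infty$ and has exactly three critical points $q_-<0<q_+$, with $W''(0)=-\omega^2<0$. No symmetry is required. With $E_c=W(0)$, the wells are the open sets $\mathcal L=\{H<E_c,\ q<0\}$ and $\mathcal R=\{H<E_c,\ q>0\}$.

At times $T,2T,\dots$ the momentum is multiplied by $\gamma\in(0,1)$. Let $F$ be the diffeomorphism consisting of frictionless motion for a time $T$ followed by one kick, and let $G=F^2$. If $p'$ is the momentum of $F(z)$, then
\begin{equation}\label{loss}
H(F(z))=H(z)-\tfrac12(\gamma^{-2}-1)\,p'^2 .
\end{equation}
Thus the particle cannot leave a well. The points which eventually enter $\mathcal L$ and $\mathcal R$ form disjoint open invariant sets $B_L$ and $B_R$. We write $\Sigma=\partial B_L\cup\partial B_R$ and denote its $\eps$-neighbourhood by $\Sigma^\eps$.

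A point is \emph{$\eps$-uncertain} if the open disc of radius $\eps$ around it meets both basins. We study
\begin{equation}
u_E(\eps)=\text{area}\,\{z:\ H(z)\le E,\ z\text{ is $\eps$-uncertain}\}.
\end{equation}
Uncertain points lie in $\Sigma^\eps$, and the converse holds wherever $\partial B_L=\partial B_R$. All estimates refer to small $\eps$. Positive constants $c,C$ may depend on $W,T,\gamma,E$ unless stated otherwise, and $f\asymp g$ means $cg\le f\le Cg$.

An orbit of energy $E>E_c$ has two turning points $(a_\pm(E),0)$. Let $\tau(E)$ be its half-period. This function is smooth and diverges as $E\downarrow E_c$. We call $E$ \emph{resonant} if
\begin{equation}\label{res}
k\,\tau(E)=T\qquad\text{for some }k\in\mathbb N .
\end{equation}
The lowest resonant energy $E_1$ satisfies $\tau(E_1)=T$. If there is no resonance we put $E_1=\infty$.

For example, take the \emph{quartic well} $W=(q^2-1)^2/4$. On an orbit of amplitude $a>\sqrt2$, the substitution $q=a\cos\psi$ gives
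\begin{equation}\label{quartic}
\dot\psi^2=\tfrac12v,\qquad v=a^2(1+\cos^2\psi)-2,\qquad \tau=\sqrt2\int_0^\pi v^{-1/2}\,d\psi .
\end{equation}
Hence $\tau'<0$ and $\tau\to0$ at high energy. There are infinitely many resonances for every $T$.

The mechanism is easy to describe. A particle released from a resonant turning point is at rest at every kick, so it never feels friction. At a small distance $x$ below the resonant energy, it has momentum of order $x$ at the kicks and loses energy of order $x^2$ each time. If the final well keeps changing from one such step to the next, the basins form bands of width $x^2$, and accuracy $\eps$ fails to resolve them throughout a layer of thickness $\sqrt\eps$. The main task is to prove that the final well does keep changing.

We first list the final states. The energy decreases to a limit $E_\infty(z)$, and by (\ref{loss}) the momenta after the kicks tend to zero. The limit set of the orbit is therefore an invariant subset of the finite set $\{p=0,\ W=E_\infty\}$. If $E_\infty<E_c$, then $z\in B_L\cup B_R$. If $E_\infty=E_c$, the limit set is the origin, because $p$ vanishes only once on each separatrix loop. If $E_\infty>E_c$, then $E_\infty$ is resonant and both its turning points are fixed by $G$. Thus \emph{every orbit of $G$ enters a well, converges to the origin, or converges to a resonant turning point.}

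Next consider the origin. The matrix $DF(0)$ has positive entries, determinant $\gamma$ and trace $(1+\gamma)\cosh\omega T>1+\gamma$. So the origin is a saddle with positive eigenvalues and non-vertical eigenvectors. Denote its stable curve by $S_0$. On its unstable curve $H\le E_c$. Equality away from the origin would give, by (\ref{loss}), two successive zeros of $p$ on a separatrix loop. Therefore one unstable branch lies in $\mathcal L$ and the other in $\mathcal R$.

By the Hartman--Grobman theorem, a point near the origin and off the local stable curve stays near the origin until it is close to a fixed compact segment of one of these branches. It is then inside the corresponding well. We obtain:
\begin{itemize}
\item[(A)] The origin has a neighbourhood $V$ which an arc of $S_0$ divides into a part contained in $B_L$ and a part contained in $B_R$. Trajectories starting in $V\setminus B_L$ satisfy $q(t)>q_-$ for all $t\ge0$, and those starting in $V\setminus B_R$ satisfy $q(t)<q_+$.
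\end{itemize}
In particular, near each point of $S_0$ both $\partial B_L$ and $\partial B_R$ coincide with a single smooth arc of $S_0$. Below the energy $E_1$ there are no other boundary points, so compactness gives
\begin{equation}\label{smooth}
u_E(\eps)\asymp\eps\qquad\text{for }E_c<E<E_1 .
\end{equation}

\section{Smooth double-well potentials with resonant damping}\label{sec:main}

We begin with the dynamics near one resonance and then apply it to the lowest one. Afterwards we show how successive resonances reinforce each other.

\subsection{Motion near a resonance}\label{sub:local}

Let $k\tau(E_*)=T$ and let $P$ be one of the two turning points of energy $E_*$. Near either turning point we use as coordinates $e=H-E_*$ and the signed time $s$ since the frictionless orbit crossed $p=0$. Then $p=s\,g(e,s)$ with $g$ smooth and $g(0,0)=-W'(a_\pm)\ne0$. Put $\Delta(e)=T-k\tau(E_*+e)$. The map $F$ takes $(e,s)$ to $(e',s')$, near the same or the opposite turning point, where
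\begin{equation}\label{step}
\sigma=s+\Delta(e),\qquad e'=e-\tfrac12(1-\gamma^2)g(e,\sigma)^2\sigma^2,\qquad s'=\gamma\sigma\,(1+O(\sigma)).
\end{equation}
The error term is uniform in $\gamma$. Thus $DG(P)$ has eigenvalues $1$ and $\gamma^2$, the latter along the $s$-axis.

We use the following case of Takens' theorem \cite{takens}. Near a fixed point with eigenvalues $1$ and $\lambda_0\in(0,1)$, a $C^\infty$ diffeomorphism of the plane has, for every finite $r$, local $C^r$ coordinates in which it takes the form
\begin{equation}\label{normal}
G(x,y)=(\varphi(x),\lambda(x)\,y),\qquad \varphi(0)=0,\quad\varphi'(0)=1,\quad\lambda(0)=\lambda_0 .
\end{equation}
(The non-resonance conditions of the theorem hold automatically for a single hyperbolic eigenvalue.) We take $r\ge2$ and reparametrize $x$ so that $x=e$ on the line $y=0$. Then $dx=de$ at $P$.

The invariant line $y=0$ is a graph $s=h(e)$. For a point on it, let $\sigma_1,\sigma_2$ be the values of $\sigma$ in two successive steps (\ref{step}). These steps change $e$, and hence $h(e)$ and $\Delta(e)$, by $O(\sigma_1^2+\sigma_2^2)$. Invariance therefore gives
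\[
\sigma_2=\gamma\sigma_1+\Delta(e)+O(\sigma_1^2),\qquad
\sigma_1=\gamma\sigma_2+\Delta(e)+O(\sigma_1^2+\sigma_2^2).
\]
It follows that $\sigma_i=\Delta/(1-\gamma)+O(\Delta^2)$, and so
\begin{equation}\label{drift}
x-\varphi(x)\asymp\Delta(x)^2 .
\end{equation}

Assume from now on that no resonances accumulate at $E_*$ from below, which is true for $E_1$. Choose a small $x_0<0$ and put
\[
x_n=\varphi^{-n}(x_0)\uparrow0,\qquad w_n=x_{n+1}-x_n,\qquad J=[x_0,x_1]\times\{0\}.
\]
Define the \emph{box} $\N=[x_0,-x_0]\times[-\delta,\delta]$ and the \emph{strips} $\N_n=[x_n,x_{n+1}]\times[-\delta,\delta]$. We take the box well inside the chart, with $0<\lambda\le\mu<1$ on it, and $\delta$ so small that $H<E_*$ on $\N_0$. Since $G^n(\N_n)\subset\N_0$, all points of the box with $x<0$ have $E_\infty<E_*$.

If $E_*$ is also isolated from above, all points of the box with $x\ge0$ converge to $P$. The points attracted to $P$ then form the union of a curve $S(P)$ and an open set $A(P)$, consisting of the points eventually mapped into $x=0$ and into $x>0$, respectively. The set $A(P)$ does not meet $\Sigma$.

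Write $G^n(x,y)=(\varphi^n(x),\Lambda_n(x)y)$. On $\N_n$ we have
\begin{equation}\label{dist}
(\varphi^n)'\asymp\frac1{w_n},\qquad \Lambda_n\le\mu^n,\qquad |(\ln\Lambda_n)'|\le\frac{C}{w_n},\qquad \|DG^n\|\le\frac C{w_n}.
\end{equation}
Indeed, $\ln(\varphi^n)'$ varies by at most $C\sum_iw_i<\infty$ on $[x_n,x_{n+1}]$, which gives the first estimate. The second is immediate. The third follows from $|(\ln\Lambda_n)'|\le C\sum_{i<n}(\varphi^i)'\le C\sum_{i<n}w_{n-i}/w_n$, and the fourth from the other three. As $w_{n+1}/w_n\to1$, the estimates extend to the two adjacent strips, and also to $|y|\le2\delta$. The contraction in $y$ has a useful consequence:
\begin{itemize}
\item[(B)] If $J$ meets an open invariant set $B$, then for all large $n$ the strip $\N_n$ contains a vertical segment of full height lying in $B$.
\end{itemize}

To find out which basins $J$ meets, we use winding numbers. Let $U$ be the union of all forward and backward images of $J$. This invariant curve consists of the points other than $P$ whose backward orbits tend to $P$, and $H<E_*$ on it.

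Let $z^*$ be a fixed point of $G$ with $H(z^*)<E_*$. For $z\neq z^*$, let $I(z)$ be the clockwise angle swept by the difference $z(t)-z^*(t)$ of the two trajectories during two periods. Here each kick is carried out continuously, by lowering the factor from $1$ to $\gamma$. The difference never vanishes, so $I$ is continuous. The trajectory of $P$ runs $k$ times around the curve $H=E_*$, and the loop $z^*(t)$ can be contracted inside this curve. Hence $I(P)=2\pi k$. We claim:
\begin{itemize}
\item[(C)] Let $Y$ be a set with $z^*\notin Y$ and $G(Y)\subset Y$, on which the clockwise angle of $z-z^*$ has a continuous branch $\vartheta_Y$. Suppose that on $Y$
\begin{equation}\label{wind}
I(z)=\vartheta_Y(Gz)-\vartheta_Y(z)+2\pi j
\end{equation}
with an integer $j\ne k$. Then no image $G^n(J)$ is contained in $Y$.
\end{itemize}
To see this, continue the angle along the curve $U\cup\{P\}$ to obtain a branch $\vartheta_U$. The quantity $I(z)-\vartheta_U(Gz)+\vartheta_U(z)$ is continuous along the curve and lies in $2\pi\mathbb Z$, so it equals $I(P)=2\pi k$. If $G^n(J)\subset Y$, then $\vartheta_U-\vartheta_Y$ is constant along this arc. Its endpoints have the form $z$ and $Gz$, and comparison with (\ref{wind}) gives $j=k$. This contradiction proves (C).

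If $Y$ is connected and contains a fixed point $z'$ of $G$, the same continuity argument shows that (\ref{wind}) holds with $2\pi j=I(z')$.

\subsection{The lowest resonance}

Let $E_*=E_1$, so that $k=1$ and $J\subset B_L\cup B_R\cup S_0$. Suppose that $J$ misses $B_L$. Take $z^*=(q_-,0)$ and let $Y$ be the set of points whose trajectories satisfy $q(t)>q_-$ for all $t\ge0$. Along these trajectories the angle stays in $(-\pi/2,\pi/2)$, so (\ref{wind}) holds with $j=0$.

Every point of $J$ has a neighbourhood in $J$ which some iterate of $G$ maps into $\mathcal R$ or into $V\setminus B_L$. Both sets lie in $Y$, by (A). Compactness gives $G^n(J)\subset Y$ for some $n$, contrary to (C). The same argument applies with left and right exchanged. Hence \emph{$J$ meets both basins.}

By (B), every point of $\N_n$ is within distance $Cw_n$ of both basins when $n$ is large. Suppose that
\begin{equation}\label{order}
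\tau(E)-T=O(|E-E_1|^\nu),
\end{equation}
which always holds with $\nu=1$. Then $w_n\le C|x_{n+1}|^{2\nu}$ by (\ref{drift}). Thus all points of the box with $-c\,\eps^{1/(2\nu)}<x<0$ are $\eps$-uncertain. For $E>E_1$ the set $\{H\le E\}$ contains a neighbourhood of $P$. Together with (\ref{smooth}), this proves our first result.

\begin{theorem}\label{t1}
Let $W$ be any smooth double well, $T>0$ and $0<\gamma<1$. For $E_c<E<E_1$ we have $u_E(\eps)\asymp\eps$. For $E>E_1$, and any $\nu$ satisfying (\ref{order}),
\begin{equation}
u_E(\eps)\ge c\,\eps^{1/(2\nu)} .
\end{equation}
In particular, $\Sigma\cap\{H\le E\}$ has lower box-counting dimension at least $3/2$ for every $E>E_1$.
\end{theorem}

The exponent can even vanish. Start from the quartic well, with half-period $\tau_0$, and choose any $E_1>E_c$. Let $\kappa(E)\ge0$ be smooth, zero near $E_c$, less than $1$ below $E_1$ and equal to $1$ from $E_1$ on. The function $f(E)=-\int_{E_c}^E\kappa\,\tau_0'$ is non-decreasing. Widen the well symmetrically at each height $h>E_c$ by the total amount
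\[
d(h)=\frac{\sqrt2}{\pi}\int_{E_c}^h\frac{f(E)\,dE}{\sqrt{h-E}} .
\]
Since $d$ is smooth, non-decreasing and zero near $E_c$, the result is a smooth double well. By Abel's inversion formula (cf.\ \cite[\S12]{ll}), the half-period increases by $\int_{E_c}^E d'(h)\,[2(E-h)]^{-1/2}dh=f(E)$. Therefore $\tau'=(1-\kappa)\tau_0'$. With $T=\tau(E_1)$, the energy $E_1$ is the lowest resonance and (\ref{order}) holds for every $\nu$. For this potential and every $\gamma$, \emph{the uncertainty exponent is zero and the boundary has box-counting dimension two.}

\subsection{Analytic potentials}

Let $W$ be real analytic and $E_1<\infty$. Then $\tau$ is analytic and not constant. Resonances are isolated, and $\tau-T$ has a zero of some finite order $\nu$ at $E_1$. Let $E_2\le\infty$ be the next resonant energy. By (\ref{drift}), $w_n\asymp|x_n|^{2\nu}$. So $|x_n|^{1-2\nu}$ grows by an amount $\asymp1$ at each step, and
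\begin{equation}\label{rates}
|x_n|\asymp n^{-1/(2\nu-1)},\qquad w_n\asymp n^{-2\nu/(2\nu-1)} .
\end{equation}
We will show that each strip contains only a bounded length of boundary.

First we check that \emph{$U$ is an analytic curve}. Fix $z_0\in J$ and let $z_n=G^{-n}(z_0)$. In the coordinates $(q,p)$, the sequence $z_n+\zeta_n$ is a backward orbit exactly when
\begin{equation}\label{seq}
\zeta_n-DG(z_{n+1})\zeta_{n+1}=R_n(\zeta),\qquad n\ge0,
\end{equation}
where $R_n=O(|\zeta_{n+1}|^2)$ is the Taylor remainder of $G$. Let $X_i$ be the space of sequences with norm $\sup_n|\zeta_n|/w_n^i$. Since $G$ extends holomorphically to a complex neighbourhood of the box, $R$ is an analytic map from a ball in $X_1$ to $X_2$, with $R(0)=0$ and $DR(0)=0$.

Replace the right-hand side of (\ref{seq}) by a given $f\in X_2$. In the bases $\partial_x,\partial_y$ at the points $z_n$, the matrix $DG(z_n)$ is diagonal, with entries $\varphi_n',\lambda_n$, say. Put $d_n=(\varphi_1'\cdots\varphi_n')^{-1}\asymp w_n$. For each real $t$ a solution is
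\[
\zeta_n^x=d_n\Big(t-\sum_{i<n}f_i^x/d_i\Big),\qquad
\zeta_n^y=\sum_{i\ge n}\lambda_{n+1}\cdots\lambda_i\,f_i^y .
\]
Because $\sum w_i<\infty$ and $\lambda_i\le\mu$, this defines a bounded linear map $\mathcal K:\mathbb R\times X_2\to X_1$. By the analytic implicit function theorem, the equation $\zeta=\mathcal K(t,R(\zeta))$ has an analytic solution $\zeta(t)$ for small $t$, with $\zeta_0(t)=t\,\partial_x+O(t^2)$. The backward orbit of $z_0+\zeta_0(t)$ stays in the chart, which forces $y=0$. We have thus found a regular analytic parametrization of $U$ near $z_0$, and iteration covers all of $U$.

In the region $H<E_1$ the set $\Sigma$ is, by (A), a relatively closed analytic curve. If the connected curve $U$ had a contact of infinite order with it, $U$ would be contained in $\Sigma$. This is impossible because $J$ meets $B_L$. Hence $J$ meets $\Sigma$ in finitely many points, each of finite order of contact.

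These orders do not depend on the chart, so we may take $r$ larger than all of them. We also choose $x_0$ so that the ends of $J$ are not in $\Sigma$. For small $\delta$, the set $\Sigma\cap\N_0$ is then covered by finitely many $C^1$ arcs in $\N_0$ on each of which $y$ is monotone.

On $[x_0,x_1]$ put $\ell_n=\Lambda_n\circ\varphi^{-n}$. By (\ref{dist}), $|(\ln\ell_n)'|\le C$, so $\max\ell_n\le C\min\ell_n$. The set $\Sigma\cap\N_n$ is covered by the images, under
\[
(x,y)\mapsto\big(\varphi^{-n}(x),\,y/\ell_n(x)\big),
\]
of the parts of our arcs with $|y|\le\delta\max\ell_n$. By monotonicity each such part is a single arc with $\int|dy|\le2\delta\max\ell_n$. Its image has length at most
\[
\int\Big(C|dx|+\frac{|dy|}{\ell_n}+C\frac{|y|}{\ell_n}|dx|\Big)\le C .
\]
Consequently the $\eps$-neighbourhood of $\Sigma\cap\N_n$ has area at most $C\eps$, uniformly in $n$.

We use this bound for $n<N=\lceil\eps^{-1+1/(2\nu)}\rceil$. The rest of $\Sigma\cap\N$ lies in $x_N\le x\le0$. By (\ref{rates}), the $\eps$-neighbourhood of $\Sigma\cap\N$ has area at most
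\[
C(N\eps+|x_N|)\le C\eps^{1/(2\nu)} .
\]
Finally, every point of $\Sigma$ with $H<E_2$ has a neighbourhood which a fixed iterate of $G$ maps into $V$ or into the box of one of the two turning points. Finitely many such neighbourhoods cover any compact part of $\Sigma$ below $E_2$, and fixed iterates only change constants. The bound of Theorem~\ref{t1} is therefore sharp.

\begin{theorem}\label{t2}
Let $W$ be an analytic double well, and let $\tau-T$ vanish to order exactly $\nu$ at $E_1$. For every $\gamma\in(0,1)$ and $E_1<E<E_2$,
\begin{equation}
u_E(\eps)\asymp\eps^{1/(2\nu)},
\end{equation}
and $\Sigma\cap\{H\le E\}$ has box-counting dimension $2-1/(2\nu)$. For the quartic well this dimension is $3/2$, for all $T$ and $\gamma$.
\end{theorem}

\subsection{Higher resonances}

Now let $W$ be a smooth double well with $\tau'<0$ and $\tau\to0$ as $E\to\infty$, such as the quartic well. The resonances $E_1<E_2<\cdots$ are given by $k\tau(E_k)=T$, and at each of them $|x_n|\asymp1/n$ and $w_n\asymp1/n^2$. We say that the turning points $P_k^\pm=(a_\pm(E_k),0)$ have \emph{level} $k$, and put $A_k=A(P_k^+)\cup A(P_k^-)$.

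Let $J$ belong to a point of level $k\ge2$, so that $E_\infty\le E_{k-1}$ on $J$. Let $\N^\pm$ be small boxes at $P^\pm_{k-1}$. Two applications of (C) will connect level $k$ to level $k-1$.
\begin{enumerate}
\item \emph{$J$ contains a point with $E_\infty<E_{k-1}$.} Otherwise every point of $J$ has a neighbourhood in $J$ which is eventually mapped into one of the two half-boxes $\N^\pm\cap\{x\ge0\}$. By compactness and connectedness, some $G^n(J)$ lies in one of them, which we call $Y$. Take $z^*=0$. The set $Y$ is connected, forward invariant and contains a fixed point with $I=2\pi(k-1)$. This contradicts (C).

\item \emph{$J$ meets $A_{k-1}$.} Take $z^*=P_{k-1}^+$. Let $Y$ be the union of $\{H<E_{k-1}\}$ and the two half-boxes $\N^\pm\cap\{x\le0\}$, with $z^*$ removed. This set is connected and forward invariant. It misses the ray $\{p=0,\ q\ge a_+(E_{k-1})\}$, because $dx=de$ at $z^*$. So it carries a branch of the angle. It contains the origin, for which $I=2\pi(k-1)$. If $J$ missed $A_{k-1}$, every point of $J$ would have a neighbourhood in $J$ eventually mapped into $Y$. Compactness would again contradict (C).
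\end{enumerate}
The condition $E_\infty<E_{k-1}$ is open. Thus $J$ contains an open subarc on which it holds, with an endpoint at which it fails. This endpoint cannot lie in the open set $A_{k-1}$, so it lies on $S(P_{k-1}^+)$ or $S(P_{k-1}^-)$. Call an arc in a box \emph{spanning} if $x$ takes on it all values of some interval $[-\rho,0)$. We have shown:
\begin{itemize}
\item[(D)] Some image $G^N(J)$ contains a spanning arc of a box of level $k-1$.
\end{itemize}

We now count bands. An \emph{$\eps$-switch} on an arc $\Gamma$ is a subarc whose endpoints are the centres of two discs of radius $\eps$, one contained in $B_L$ and one in $B_R$. Let $M(\Gamma,\eps)$ be the largest number of non-overlapping $\eps$-switches. We prove by induction that every spanning arc of level $k$ satisfies
\begin{equation}\label{count}
M(\Gamma,\eps)\ge c\,\eps^{-1/2}\big(\ln\tfrac1\eps\big)^{k-1},
\end{equation}
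uniformly over arcs in a given box with a given $\rho$.

Let $[\xi,\xi']\times\{0\}$ be an $\eta$-switch on $J$, with $\eta$ small. Suppose that $x_n\ge-\rho$ and $\mu^n\delta\le\eta/2$. Then $\Gamma$ has a subarc which joins the lines $x=\varphi^{-n}(\xi)$ and $x=\varphi^{-n}(\xi')$ and otherwise lies strictly between them. The map $G^n$ sends its endpoints to within $\eta/2$ of $(\xi,0)$ and $(\xi',0)$. By (\ref{dist}), the subarc is a $c\eta/n^2$-switch. Non-overlapping switches on $J$, and different values of $n$, give non-overlapping subarcs. For small $\eps$ and $n\ge\eps^{-1/8}$, both conditions on $n$ hold with $\eta=Cn^2\eps$. Hence
\begin{equation}\label{sum}
M(\Gamma,\eps)\ \ge\sum_{\eps^{-1/8}\le n\le c\eps^{-1/2}}M(J,Cn^2\eps).
\end{equation}
For $k=1$ each term is at least one, since $J$ meets both open basins. This gives (\ref{count}). For $k\ge2$, statement (D) and the induction hypothesis give $M(J,\eta)\ge c\eta^{-1/2}(\ln1/\eta)^{k-2}$. The terms of (\ref{sum}) with $n\le\eps^{-1/4}$ then add up to at least
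\[
c\,\eps^{-1/2}\big(\ln\tfrac1\eps\big)^{k-2}\sum_{\eps^{-1/8}\le n\le\eps^{-1/4}}\frac1n ,
\]
which completes the induction.

In particular, the arc $J$ of every level meets $B_L$ and $B_R$. At level $k$ it also meets each $A_j$ with $j<k$. For $j=k-1$ this is item~2 above, and for smaller $j$ it follows inductively from (B) and (D). By (B) and invariance, the curves $S(P_k^\pm)$ lie in the boundaries of all these sets. They also bound $A_k$. The list of final states in Sec.~\ref{sec:general} now shows that $\partial B_L$ and $\partial B_R$ both equal the union of $S_0$ and all the curves $S(P_k^\pm)$.

Finally, apply (\ref{count}) to the horizontal segments of a small rectangle at $P_k^+$. Each $\eps$-switch contains a point of $\Sigma$ at distance at least $\eps$ from its ends, and hence a length $c\eps$ of $\eps$-uncertain points. Integrating over $y$ gives the following result.

\begin{theorem}\label{t3}
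Let $W$ be a smooth double well with $\tau'<0$ and $\tau\to0$, and let $T>0$ and $0<\gamma<1$ be arbitrary. Then $\partial B_L=\partial B_R$ is a countable union of smooth curves. Every point of $S(P_k^\pm)$ lies on the boundary of the $k+2$ disjoint open sets $B_L,B_R,A_1,\dots,A_k$. For $E>E_k$,
\begin{equation}\label{loglower}
u_E(\eps)\ge c\,\eps^{1/2}\big(\ln\tfrac1\eps\big)^{k-1}.
\end{equation}
\end{theorem}

\subsection{Strong damping}

We first show that, in the setting of Theorem~\ref{t3}, the bound (\ref{loglower}) is sharp for $E_k<E<E_{k+1}$ under the following condition:
\begin{itemize}
\item[(T)] The curves $U$ of levels $1,\dots,k$ meet $S_0$ and the curves $S(P_j^\pm)$ transversally.
\end{itemize}
We then verify (T) for the quartic well with small $\gamma$.

For $0<\eps\le1$ put $g_0(\eps)=\eps$ and $g_j(\eps)=\eps^{1/2}(1+\ln1/\eps)^{j-1}$. Call a direction at a point \emph{$j$-good} if all $C^1$ arcs close to the point, with tangents close to this direction, meet $\Sigma^\eps$ in length at most $Cg_j(\eps)$, with a common constant $C$. This property is preserved by $G^{\pm1}$ and by changes of coordinates. Every direction at a point outside $\Sigma$ is $0$-good. By (A), so is every direction transverse to $S_0$. We claim that for $P$ of level $j\le k$, all directions transverse to $S(P)$ are $j$-good.

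Assume the claim for lower levels. By (T), the horizontal direction is $(j-1)$-good at every point of the arc $J$ of $P$. By compactness, every graph which is $C^1$-close to a subinterval of $J$ meets $\Sigma^\eta$ in length at most $Cg_{j-1}(\eta)$.

It suffices to consider a graph $\Gamma$ of bounded slope in the box, close to $x=0$. By (\ref{dist}), $G^n(\Gamma\cap\N_n)$ is a graph with height and slope $O(\mu^n)$. For $n\le c\eps^{-1/2}$, the map $G^n$ sends $\N_n\cap\Sigma^\eps$ into $\Sigma^{Cn^2\eps}$ and stretches horizontal lengths by a factor $\asymp n^2$. The remaining part of $\Gamma\cap\Sigma^\eps$ lies in $-C\sqrt\eps\le x\le C\eps$. Therefore
\[
\text{length}(\Gamma\cap\Sigma^\eps)\le C\sqrt\eps+C\sum_{n\le c\eps^{-1/2}}n^{-2}g_{j-1}(Cn^2\eps)\le Cg_j(\eps),
\]
which proves the claim. Every point with $H\le E<E_{k+1}$ now has a $k$-good direction. Integrating over segments parallel to it and using a finite cover gives $u_E(\eps)\le Cg_k(\eps)$.

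To verify (T) for the quartic well, write $F(q,p)=(X(q,p),\gamma\,\Pi(q,p))$, where $X$ and $\Pi$ do not depend on $\gamma$. At $\gamma=0$ the dynamics reduces to the odd one-dimensional map $Q(a)=X(a,0)$. We need to know the fate of its critical points. Note that $Q'(0)=\cosh T\ne0$.

For $a>\sqrt2$ we have $Q(a)=a\cos\psi$, where by (\ref{quartic}) the phase $\psi=\psi(a)$ solves
\begin{equation}\label{phase}
T=\sqrt2\int_0^{\psi}v^{-1/2}d\psi' .
\end{equation}
Thus $d\psi/da>0$. There are three cases for $a>0$.
\begin{enumerate}
\item Let $a$ be smaller than the first positive zero of $Q$, at which $\psi=\pi/2$. Either $a<\sqrt2$, so that $(a,0)\in\mathcal R$, or $0<Q(a)<a$. Hence the orbit of $a$ reaches $\mathcal R$ after finitely many steps.

\item Let $\psi\in[j\pi-\pi/2,\,j\pi]$ with $j\ge1$. The two terms of $Q'=\cos\psi-a\sin\psi\,d\psi/da$ cannot have opposite signs or vanish together. There is no critical point.

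\item Let $\psi=j\pi+\chi$ with $j\ge1$ and $0<\chi<\pi/2$. We show that there is exactly one critical point $c_j$, and that its orbit under $|Q|$ decreases to $a_j=a_+(E_j)$.
\end{enumerate}
In the third case regard $l=\ln a$ as a function of $\chi$. Differentiating (\ref{phase}) gives
\[
l'=\frac{1}{Z\sqrt{v}},\qquad Z=\int_0^\psi(v+2)v^{-3/2}d\psi'=\frac T{\sqrt2}+2\int_0^\psi v^{-3/2}d\psi',
\]
where $v$ outside an integral is evaluated at $\psi$. Moreover $(\ln|Q|)'=l'-\tan\chi$, which is positive at $\chi=0$ and negative near $\pi/2$. Put $b=a^2-2$, so that $v=b+a^2\cos^2\psi$ and $b\le v\le2a^2$. Since $\psi\ge\pi$,
\[
aZ\ge\frac{\pi}{\sqrt2}+4a\int_0^1\frac{dt}{(b+a^2t^2)^{3/2}}\ge\frac\pi{\sqrt2}+\frac{2\sqrt2}b\ge\sqrt{\frac{8\pi}{b}} .
\]
At a critical point $l'=\tan\chi$, so $1/Z=\sqrt v\tan\chi\ge a\sin\chi$. This gives $\sin^2\chi\le b/(8\pi)$. At such a point we also have $v'=2a^2\tan\chi>0$ and
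\[
Z'\ge-6\,l'\int_0^\psi(v+2)v^{-5/2}d\psi'\ge-\frac{6Z\tan\chi}{b}.
\]
Hence, at every critical point,
\[
\Big(\ln\frac{l'}{\tan\chi}\Big)'\le\frac{6\tan\chi}b-\frac1{\sin\chi\cos\chi}=\frac{6\sin^2\chi-b}{b\sin\chi\cos\chi}<0 .
\]
So the critical point $c_j$ is unique and $|Q|$ increases on $[a_j,c_j]$. It follows that $a_j<|Q(a)|<a$ on $(a_j,c_j]$, which settles the third case.

Now let $\mathcal O_j$ be the union of the sets $\{0<e<e_0,\ |s|<e\}$ at the two turning points of level $j$. For small $e_0$, Eq.~(\ref{step}) gives $e/2\le e'\le e$ and $|s'|\le C\gamma e$ on $\mathcal O_j$, with $e_0$ and $C$ independent of $\gamma$. For small $\gamma$ the open set $\mathcal O_j$ is therefore forward invariant, and so it is disjoint from $\Sigma$.

By the three cases and symmetry, each point $(a,0)$ with $Q'(a)=0$ is carried at $\gamma=0$ into $\mathcal L$, $\mathcal R$ or some $\mathcal O_j$ in finitely many steps. By continuity it has a neighbourhood which is disjoint from $\Sigma$ for all small $\gamma$. Let $K=\{H\le E_k\}$. On $F(K)$ we have $|p|\le C\gamma$. Compactness then gives
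\[
|\partial_qX|\ge c\qquad\text{on }\Sigma\cap F(K)
\]
for all small $\gamma$, with $c$ independent of $\gamma$.

Since the second row of $DF$ is $O(\gamma)$, a fixed, sufficiently narrow closed cone around the $q$-axis is mapped into its own interior by $DF$ at every point of the forward invariant set $\Sigma\cap F(K)$. At the origin and at the turning points of level at most $k$, the dominant eigendirection of $DG$ must then lie in the interior of the cone, and the contracting one outside the cone.

A curve $U$ of level at most $k$ lies in $F(K)$. For $z\in U\cap\Sigma$, the tangents to $U$ along the backward orbit of $z$ converge to the dominant eigendirection at a turning point. Thus the tangent at $z$ and all its forward images lie in the cone. A tangent to $S_0$ or $S(P_j^\pm)$, by contrast, converges under iteration to a contracting eigendirection. This proves (T), and with it our last result.

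\begin{theorem}\label{t4}
For the quartic well, any $T>0$ and any $k\ge1$, there is $\gamma_k>0$ such that for $0<\gamma<\gamma_k$ and $E_k<E<E_{k+1}$,
\begin{equation}
u_E(\eps)\asymp\eps^{1/2}\big(\ln\tfrac1\eps\big)^{k-1}.
\end{equation}
\end{theorem}

\section{Summary and conclusions}\label{sec:summary}

Periodic damping of any strength turns an integrable double well into a system with fractal basin boundaries, provided that some orbit above the barrier is resonant. This condition is also necessary, by (\ref{smooth}), and the quartic well satisfies it for every kick period. Between its first two resonances the box-counting dimension is exactly $3/2$: reducing the uncertain area by a large factor $N$ requires an accuracy better by a factor of order $N^2$. Each further resonance multiplies the lower bound by a logarithm, and suitably shaped smooth wells have uncertainty exponent zero.

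The box studied in \cite{ow} has none of these features because a particle above its barrier is never at rest. A smooth well has turning points, at which a kick removes no energy. As a result, settling times are unbounded near a resonant orbit, and open sets of initial conditions never settle in either well.

No chaotic invariant set is involved, since every trajectory converges to an equilibrium or a periodic orbit. In the setting of Theorem~\ref{t3} the boundary has Hausdorff dimension one. It is the box-counting dimension, however, which governs prediction at finite accuracy. There is no conflict with \cite{motter}, where friction acts at all times and all motion ceases.

Our results have two limits. First, above the second resonance the upper bound rests on condition (T), which we have verified only for the strongly damped quartic well. For weaker damping the lower bound still holds, but tangencies might make the boundary thicker. Second, the kicks are instantaneous, as in \cite{ow}. Entering a well in finite time is an open condition, so the lower bounds persist at any fixed $\eps$ for sufficiently short friction pulses. For pulses of a fixed positive duration the undamped orbits disappear, and we expect the scaling to end at a small but finite $\eps$.

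\end{document}
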